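\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\R}{\mathsf{R}}
\newcommand{\Rd}{\dot{\mathsf{R}}^{d}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Cc}{\mathcal{C}_{\mathrm{com}}^{+}}
\newcommand{\Da}{\Delta^{\!(\alpha)}}
\newcommand{\step}[2]{\par\medskip\noindent#1$^{\circ}$ (\emph{#2}).\quad}
\renewcommand{\qedsymbol}{\rule{0.5em}{0.5em}}

\begin{document}

\title{Super-Brownian motion with a point source:\\ the exact range of existence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
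\textbf{Abstract}\quad Fleischmann and Mueller constructed a super-Brownian motion with extra birth at the origin, and left open the case of quadratic branching in three dimensions. We show that in this case the process does not exist. For a general critical branching mechanism $\psi$, it always exists in the plane, and it exists in three dimensions if and only if $\int_1^\infty\psi(z)z^{-3}\,\dd z<\infty$. If the integral diverges, no other local rule at the origin creates mass without explosion, and every tight regularization converges to ordinary super-Brownian motion. Whenever the process exists, it is a limit of superprocesses with short-range potentials.

\medskip
{\small\emph{Key words and phrases.} Super-Brownian motion, point interaction, log-Laplace equation, integral test, exit measure.

\emph{AMS subject classifications.} Primary 60J68, Secondary 60J80, 35K58.}
\end{quote}

{\scriptsize\tableofcontents}

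\section{Introduction}

\subsection{Motivation and background}

In dimension $d\geq2$, a Brownian particle misses the origin. For $d=2,3$, however, the Laplacian on $\Rd:=\R^d\setminus\{0\}$ has non-trivial self-adjoint extensions $\Da$, $\alpha\in\R$, and their heat semigroups $S^\alpha$ create mass at that point \cite{AGHH,ABD}. Fleischmann and Mueller \cite{FM} combined this effect with branching. They constructed a measure-valued Markov process $X^\alpha$ with log-Laplace equation
\[
\partial_t v=\Da v-\eta\,v^{1+\beta},
\]
for $d=2$, $0<\beta\leq1$, and for $d=3$, $0<\beta<1$. They attributed the last restriction to their method, and posed the case $d=3$, $\beta=1$ as an open problem.

The later work known to us stays within this range. Fleischmann, Mueller and Vogt \cite{FMV} studied the large scale behavior, and Grummt and Kolb \cite{GK} proved a law of large numbers. Herrenbr\"uck \cite{He} approximated $X^\alpha$ by superprocesses with regular potentials, for $d=3$, $\alpha\geq0$ and $\beta<1/3$.

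There are signs that $\beta=1$ is a true borderline. Hong \cite{Ho} showed that the local time of three-dimensional super-Brownian motion started from $\delta_0$ has logarithmically growing fluctuations near $0$. He also derived a logarithmic second order term for the associated elliptic equation. For stationary equations with a power $p$ in $\R^3$, Boni, Noja and Scandone \cite{BNS} showed that solutions with a pole satisfy the boundary condition of some $\Da$ if $p<2$, but that their regular part is unbounded if $2\leq p<3$.

These facts do not settle the question. A logarithmic divergence can often be removed, for instance by a non-linear boundary condition, or by letting $\alpha$ and the branching law depend on a cutoff. We will show that here it cannot.

\subsection{Sketch of results}

We allow any critical branching mechanism
\begin{equation}\label{psi}
\psi(z)=bz^2+\int_0^\infty(\e^{-zu}-1+zu)\,\Pi(\dd u),\qquad z\geq0,
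\end{equation}
where $b\geq0$ and $\int(u\wedge u^2)\,\Pi(\dd u)<\infty$. This includes $\eta z^{1+\beta}$, $0<\beta\leq1$. As in \cite{FM}, the process $X=X^\alpha$ is specified by
\begin{equation}\label{logLap}
-\log\E_\mu\,\e^{-\langle X_t,\varphi\rangle}=\langle\mu,v(t)\rangle,
\end{equation}
where $v\geq0$ solves the \emph{log-Laplace equation}
\begin{equation}\label{LL}
v(t,x)+\int_0^t\dd s\;S^\alpha_{t-s}\psi\big(v(s)\big)(x)=S_t^\alpha\varphi\,(x),\qquad x\neq0.
\end{equation}

We also consider general \emph{point sources} (Definition \ref{D.source}). These behave as super-Brownian motion away from the origin, and their mass can leave a ball around the origin only through its boundary. No boundary condition is prescribed at $0$, and neither moments nor symmetry are assumed. A point source is \emph{trivial} if it has the laws of ordinary super-Brownian motion.

\begin{theorem}[\textbf{Exact range of existence}]\label{T.main}
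Let $d=2,3$, and let $\psi$ be as in \eqref{psi}. The following statements are equivalent.
\begin{itemize}
\item[\rm(i)] Either $d=2$, or
\begin{equation}\label{test}
\int_1^\infty\frac{\psi(z)}{z^3}\,\dd z<\infty.
\end{equation}
\item[\rm(ii)] For every $\alpha\in\R$ there is a measure-valued Markov process $X^\alpha$, unique in law, which satisfies \eqref{logLap} and \eqref{LL}.
\item[\rm(iii)] For some $\alpha\in\R$ and some continuous $\varphi\geq0$, $\varphi\neq0$, with compact support in $\Rd$, equation \eqref{LL} has a non-negative solution on some interval $[0,T]$, $T>0$.
\item[\rm(iv)] There is a non-trivial point source with branching mechanism $\psi$.
\end{itemize}
\end{theorem}

The state space and the test functions in (ii) are specified in Theorem \ref{T.ex}. For stable branching our argument covers the higher dimensions as well.

\begin{cor}[\textbf{Stable and quadratic branching}]\label{C.stable}
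Let $d\geq2$ and $\psi(z)=\eta z^{1+\beta}$, with $\eta>0$ and $0<\beta\leq1$. A non-trivial point source exists if and only if $d=2$, or $d=3$ and $\beta<1$. For $d=3$ and $\beta=1$, the process $X^\alpha$ exists for no $\alpha\in\R$.
\end{cor}

The same test decides the fate of approximations (Theorem \ref{T.limit}). If (i) holds, short-range potentials which approximate $S^\alpha$ also approximate $X^\alpha$. This gives an approximation theorem free of the restrictions on $d$, $\alpha$ and $\beta$ in \cite{He}. If (i) fails, one may change the birth rate and the branching law arbitrarily in a shrinking ball. As long as the processes remain tight, they converge to ordinary super-Brownian motion.

\begin{remark}[\textbf{Meaning of the test}]
Since $\e^{-s}-1+s$ is comparable to $s\wedge s^2$, condition \eqref{test} holds if and only if
\[
b=0\quad\text{and}\quad\int_0^1u^2\log(1/u)\,\Pi(\dd u)<\infty.
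\]
So the obstruction comes from the Gaussian part and the small jumps. The finite variance mechanism with $b=0$, $\Pi=\delta_1$ passes the test. A mechanism of order $z^2/(\log z)^\kappa$ at infinity passes it exactly if $\kappa>1$.\hfill$\Diamond$
\end{remark}

We do not classify the point sources which exist under (i), and for $d\geq4$ we treat only the mechanisms of Corollary \ref{C.stable}.

\subsection{Outline}

Section \ref{S.lin} collects facts about the linear equation. In Section \ref{S.LL} we decide when \eqref{LL} is solvable, and in Section \ref{S.constr} we construct $X^\alpha$. Throughout, the Green function serves as a weight, in the spirit of the $h$-transform of Engl\"ander and Pinsky \cite{EP}.

The core of the paper is Section \ref{S.rigid}, where general point sources are excluded. By Jensen's inequality, the ratio of two log-Laplace functions obeys a maximum principle across the origin. If \eqref{test} fails, a barrier shows that a singularity at the origin would violate this principle. Section \ref{S.limit} deals with approximations and completes the proof of Theorem \ref{T.main}.

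Standard facts on superprocesses and their exit measures are taken from \cite{Dy93,Dy02}, and those on random measures from \cite{Ka}.

\section{The linear equation}\label{S.lin}

After fixing notation, we write the kernel of $S^\alpha$ as a convolution in time. We then show that the Green function controls both $S^\alpha$ (Lemma \ref{L.h}) and its short-range approximations (Lemma \ref{L.unif}).

\subsection{Preliminaries: notation and the branching mechanism}

The letters $c,C$ stand for positive constants whose values may vary. We write $B_r$ for the open ball of radius $r$ around $0$, and $\dot B_r:=B_r\setminus\{0\}$. The set $\Cc$ consists of the continuous functions $\varphi\geq0$ with compact support in $\Rd$. We put $\langle\mu,f\rangle:=\int f\,\dd\mu$, and $\langle f_1,f_2\rangle:=\int f_1f_2\,\dd x$ for functions. Random measures are Radon measures, and convergence in law refers to the vague topology.

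With $\psi$ we associate the functions
\[
k(z):=\psi(z)/z,\qquad\Psi(z):=z\psi'(z)-\psi(z)=z^2k'(z).
\]
The function $\psi$ is convex and non-decreasing. Its derivative is concave and vanishes at $0$. Hence $k(z)=\int_0^1\psi'(sz)\,\dd s$ is concave and non-decreasing, with $k(0)=0$. It follows that
\begin{equation}\label{kfacts}
k(z)\leq C(1+z),\qquad0\leq\Psi\leq\psi,\qquad\psi(Mz)\leq M^2\psi(z)\quad(M\geq1).
\end{equation}
Also, $\Psi$ is non-decreasing, because $\Psi'=z\psi''$. By Fubini's theorem,
\begin{equation}\label{testPsi}
\int_1^\infty\frac{\psi(z)}{z^3}\,\dd z=k(1)+\int_1^\infty\frac{\Psi(z)}{z^3}\,\dd z.
\end{equation}
We set $\psi(z):=0$ for $z<0$. As $\psi$ is non-decreasing, the usual comparison principle applies to the equation
\begin{equation}\label{pde}
\partial_tv=\Delta v-\psi(v).
\end{equation}

\subsection{The kernel $P^\alpha$ and the weight $h$}

Let $d=2,3$. Denote by $S$ the heat semigroup, with kernel $P(t;x,y)=(4\pi t)^{-d/2}\e^{-|x-y|^2/4t}$. Put
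\[
p_x(t):=P(t;x,0),\qquad G_\lambda(x):=\int_0^\infty\e^{-\lambda t}p_x(t)\,\dd t\quad(\lambda>0).
\]
Let $G_0(x):=1/(4\pi|x|)$ if $d=3$, and $G_0(x):=-(2\pi)^{-1}\log|x|$ if $d=2$. Then
\[
\omega(\lambda):=\alpha+\lim_{x\to0}(G_0-G_\lambda)(x)=
\begin{cases}\alpha+\sqrt\lambda/4\pi,&d=3,\\ (4\pi)^{-1}\log(\lambda/\lambda_\alpha),&d=2,\end{cases}
\]
with a constant $\lambda_\alpha>0$.

We use the following facts from \cite[Chapters I.1 and I.5]{AGHH}. The Laplacian on $\mathcal C^\infty_{\mathrm{com}}(\Rd)$ has deficiency indices $(1,1)$. The domain of its extension $\Da$ consists of the functions $f+qG_\lambda$ with $f\in H^2(\R^d)$ and $f(0)=\omega(\lambda)q$. If $\omega(\lambda)>0$, then $\lambda$ lies above the spectrum of $\Da$, and $(\lambda-\Da)^{-1}$ has the kernel
\begin{equation}\label{res}
R_\lambda(x,y)=G_\lambda(x-y)+\omega(\lambda)^{-1}G_\lambda(x)G_\lambda(y).
\end{equation}
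(For $d=2$, the same family is parametrized differently in \cite{FM}.)

The function $1/\omega$ is the Laplace transform of the positive function
\[
\gamma(t):=\begin{cases}
16\pi^2(4\pi t)^{-3/2}\int_0^\infty u\,\e^{-4\pi\alpha u-u^2/4t}\,\dd u,&d=3,\\[3pt]
4\pi\int_0^\infty\lambda_\alpha^u\,t^{u-1}\,\Gamma(u)^{-1}\,\dd u,&d=2.
\end{cases}
\]
So the continuous kernel of $S^\alpha$, computed in \cite{ABD}, can be written as
\begin{equation}\label{kernel}
P^\alpha(t;x,y)=P(t;x,y)+(p_x*\gamma*p_y)(t),\qquad t>0,\quad x,y\neq0,
\end{equation}
where the convolutions are taken in time.

From now on, fix $\lambda>0$ with $\omega(\lambda)>0$. Our \emph{weight} and \emph{test functions} are
\[
h:=G_\lambda,\qquad\Phi:=\{\varphi\text{ Borel on }\Rd:\ 0\leq\varphi\leq Ch\text{ for some }C\}.
\]
Note that $h$ decays exponentially, that $h\in\mathcal L^1\cap\mathcal L^2$, and that
\begin{equation}\label{occ}
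\int_0^TP(t;x,y)\,\dd t\leq\e^{\lambda T}h(x-y).
\end{equation}

\begin{hypothesis}[\textbf{Integral test}]\label{H.test}
Either $d=2$, or $d=3$ and \eqref{test} holds.\hfill$\Diamond$
\end{hypothesis}

Near $0$, the function $h$ is comparable to $G_0$. By \eqref{kfacts}, the hypothesis is therefore equivalent to
\begin{equation}\label{hpsi}
\langle h,\psi(h)\rangle<\infty.
\end{equation}

\begin{lemma}[\textbf{Bounds in terms of $h$}]\label{L.h}\
\begin{itemize}
\item[\rm(a)] We have $S^\alpha_th\leq\e^{\lambda t}h$. If $\varphi\in\Phi$ and $t>0$, then $S_t^\alpha\varphi$ is continuous on $\Rd$.
\item[\rm(b)] Impose Hypothesis \ref{H.test}. Let $F$ be Borel with $0\leq F(s,y)\leq\psi(Ch(y))$ for $s\leq t$. Then $\int_0^t\dd s\,S^\alpha_{t-s}F(s)$ is finite and continuous on $\Rd$.
\end{itemize}
\end{lemma}

\begin{proof}
By the semigroup property, $S^\alpha_tR_\lambda(\cdot,y)\leq\e^{\lambda t}R_\lambda(\cdot,y)$. Divide by $h(y)$ and let $y\to0$. Formula \eqref{res} and Fatou's lemma give the inequality in (a).

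By \eqref{kernel}, each of the two functions in question is the sum of the corresponding expression with $S$ in place of $S^\alpha$, and of a term $(p_x*\gamma*m)(t)$. The expression with $S$ is finite and continuous on $\Rd$, because $h$ and $\psi(Ch)$ are integrable, and bounded outside each neighborhood of $0$. In the other term,
\[
m(r)=S_r\varphi(0),\qquad\text{respectively}\qquad m(r)=\int_0^r\dd s\,S_{r-s}F(s)(0).
\]
By \eqref{occ}, together with $h\in\mathcal L^2$ or \eqref{hpsi}, the function $m$ is integrable on $(0,t)$. Hence so is $\gamma*m$. Finally, $p_x(s)$ is continuous in $x$, and bounded on $\{s>0,\,|x|\geq\delta\}$ for each $\delta>0$. Dominated convergence concludes the proof.
\end{proof}

\subsection{Short-range potentials}

Fix numbers $1>\varepsilon_n\downarrow0$.

\begin{hypothesis}[\textbf{Approximation of the mean}]\label{H.U}
The Borel functions $U_n$ satisfy $|U_n|\leq C\varepsilon_n^{-2}\mathsf1_{B_{\varepsilon_n}}$. For each $t>0$, the operators $S^n_t:=\e^{t(\Delta+U_n)}$ converge strongly in $\mathcal L^2$ to $S^\alpha_t$.\hfill$\Diamond$
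\end{hypothesis}

Approximations of this kind are classical \cite{AGHH}. We give a short verification for one family. A similar potential, built from a Gaussian density, is used in \cite{Na}.

\begin{lemma}[\textbf{An admissible family}]\label{L.U}
For $d=2,3$ and each $\alpha\in\R$, there are potentials which satisfy Hypothesis \ref{H.U}.
\end{lemma}

\begin{proof}
It suffices to consider large $n$. Let $\chi_n$ be the uniform probability density on $B_{\varepsilon_n}$. With convolution in space, put $e_n:=\alpha+G_0*\chi_n$. By Newton's theorem, $e_n=\alpha+G_0$ outside $B_{\varepsilon_n}$, and inside the ball $e_n$ is at least its boundary value. Let $U_n:=\chi_n/e_n$ in $B_{\varepsilon_n}$, and $U_n:=0$ elsewhere. Then $0\leq U_n\leq C\varepsilon_n^{-2}$ and $(\Delta+U_n)e_n=0$.

Uniformly on $B_{\varepsilon_n}$, we have $e_n-h*\chi_n\to\omega(\lambda)>0$. Therefore
\[
(\Delta+U_n-\lambda)(h*\chi_n)=U_n\,(h*\chi_n-e_n)\leq0.
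\]
The existence of this positive supersolution implies that $\Delta+U_n\leq\lambda$ as an operator.

Let $\zeta\in\mathcal C^\infty_{\mathrm{com}}(\R^d)$ equal $1$ near $0$. The function $f_0:=\zeta(\alpha+G_0)$ lies in the domain of $\Da$, but not in $H^2$. Together with $\mathcal C^\infty_{\mathrm{com}}(\Rd)$ it thus spans a core. We have $\zeta e_n\to f_0$ in $\mathcal L^2$, and $(\Delta+U_n)(\zeta e_n)=\Da f_0$ for large $n$. Moreover, $(\Delta+U_n)f=\Da f$ for $f\in\mathcal C^\infty_{\mathrm{com}}(\Rd)$ and large $n$. Now the Trotter--Kato theorem applies.
\end{proof}

\begin{lemma}[\textbf{Uniform bound}]\label{L.unif}
Impose Hypothesis \ref{H.U}. For $f\in\Cc$ and $T>0$, there is a $C$ such that $S^n_tf\leq Ch$ for all $t\leq T$ and all large $n$.
\end{lemma}

\begin{proof}
By the uniform boundedness principle, the spectra of all $\Delta+U_n$ lie below some $\Lambda\geq\lambda$. The top of the spectrum of $\Delta+U_n+s\mathsf1_{B_{\varepsilon_n}}$ is continuous in $s$. It exceeds $\Lambda$ for $s=C\varepsilon_n^{-2}$ with $C$ large, as the first Dirichlet eigenfunction of $B_{\varepsilon_n}$ shows. So it equals $\Lambda$ for some $s_n\in[0,C\varepsilon_n^{-2}]$. The essential spectrum is $(-\infty,0]$, hence $\Lambda$ has a positive continuous eigenfunction $h_n$ vanishing at infinity.

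Normalize $h_n(0)$ to be the value of $G_\Lambda$ on $\partial B_{\varepsilon_n}$. By Harnack's inequality on the scale $\varepsilon_n$, the function $h_n$ is comparable to this value on $\bar B_{\varepsilon_n}$, uniformly in $n$. Outside the ball, $\Delta h_n=\Lambda h_n$, so the maximum principle gives $cG_\Lambda\leq h_n\leq CG_\Lambda$ there. Thus $h_n\leq CG_\Lambda\leq Ch$ everywhere, and $f\leq Ch_n$ for large $n$. It remains to use $S_t^nh_n\leq\e^{\Lambda t}h_n$, which holds since $s_n\geq0$.
\end{proof}

\section{Solvability of the log-Laplace equation}\label{S.LL}

A \emph{solution} on $[0,T]$ is a Borel function $v\geq0$ which satisfies \eqref{LL} for all $t\leq T$ and $x\neq0$. Every solution obeys the \emph{domination} $v(t)\leq S^\alpha_t\varphi$. We show that \eqref{LL} is well posed under the integral test (Proposition \ref{P.well}), and has no solution otherwise (Proposition \ref{P.none}).

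\subsection{Well-posedness}\label{SS.well}

We approximate $\psi$ from below by Lipschitz mechanisms. For $j\geq1$, put
\[
\Pi_j:=\Pi|_{(1/j,\infty)}+2bj^2\delta_{1/j},\qquad\psi_j(z):=\int(\e^{-zu}-1+zu)\,\Pi_j(\dd u).
\]
Then $\psi_j\uparrow\psi$, locally uniformly. With $\ell_j:=\int u\,\Pi_j(\dd u)<\infty$, the function
\[
F_j(z):=\ell_jz-\psi_j(z)=\int(1-\e^{-zu})\,\Pi_j(\dd u)
\]
is non-decreasing and $\ell_j$-Lipschitz. For fixed $j$ and $\varphi\in\Phi$, write $\tilde S_t:=\e^{-\ell_jt}S_t^\alpha$, and define
\begin{equation}\label{Picard}
v_{j,0}(t):=\tilde S_t\varphi,\qquad v_{j,i+1}(t):=\tilde S_t\varphi+\int_0^t\dd s\;\tilde S_{t-s}F_j\big(v_{j,i}(s)\big).
\end{equation}

\begin{prop}[\textbf{Well-posedness}]\label{P.well}
Impose Hypothesis \ref{H.test}. For $\varphi\in\Phi$, equation \eqref{LL} has a unique solution $V\varphi$ on each interval $[0,T]$, namely $V\varphi=\lim_j\lim_iv_{j,i}$. The maps $V_t$ form a semigroup on $\Phi$, and
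\begin{equation}\label{Lip}
|V_t\varphi-V_t\varphi'|\leq S^\alpha_t|\varphi-\varphi'|,\qquad\varphi,\varphi'\in\Phi.
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{L.h}, $S^\alpha_t\varphi\leq Ch$ on $[0,T]$.

\step{1}{Lipschitz mechanisms}
By the semigroup property and Fubini's theorem, a solution $v$ of \eqref{LL} with any mechanism $\hat\psi$ satisfies
\begin{equation}\label{killed}
v(t)=\tilde S_t\varphi+\int_0^t\dd s\;\tilde S_{t-s}\big(\ell_jv(s)-\hat\psi(v(s))\big).
\end{equation}
The converse holds in the same way if $\hat\psi=\psi_j$ and $0\leq v\leq Ch$. By induction, the $v_{j,i}$ increase in $i$ and stay below $S^\alpha\varphi$. Their limit $v_j$ thus solves \eqref{LL} with mechanism $\psi_j$.

\step{2}{Comparison}
Let $v$ be a solution with a mechanism $\hat\psi\geq\psi_j$. From \eqref{killed} and the properties of $F_j$,
\[
(v-v_j)^+(t)\leq\ell_j\int_0^t\dd s\;\tilde S_{t-s}(v-v_j)^+(s).
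\]
Starting from $(v-v_j)^+\leq Ch$ and iterating, we obtain $v\leq v_j$.

\step{3}{Existence and uniqueness}
By step 2$^\circ$, the $v_j$ decrease to a limit $\bar v\geq0$. We have $\psi_j(v_j)\to\psi(\bar v)$ and $\psi_j(v_j)\leq\psi(Ch)$. By Lemma \ref{L.h}(b) and dominated convergence, $\bar v$ solves \eqref{LL}. Any other solution satisfies $v\leq\bar v$, again by step 2$^\circ$. But then $\psi(v)\leq\psi(\bar v)$, and \eqref{LL} gives $v\geq\bar v$.

Uniqueness implies the semigroup property. Estimate \eqref{Lip} holds for the iterates \eqref{Picard} by induction, and it passes to the limit.
\end{proof}

\subsection{Absence of solutions}

The class of initial functions in the next statement contains all non-zero test functions used in \cite{FM} for $d=3$.

\begin{prop}[\textbf{No local solution}]\label{P.none}
Let $d=3$ and $\alpha\in\R$, and suppose that \eqref{test} fails. Let $\varphi$ be Borel, not almost everywhere zero, with $0\leq\varphi(x)\leq C(1+|x|^{-1})$. Then \eqref{LL} has no solution on any interval $[0,T]$, $T>0$.
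\end{prop}

\begin{proof}
Suppose that $v$ is a solution on $[0,2T]$. Put
\[
N(t,x):=\int_0^t\dd s\;S_{t-s}\psi\big(v(s)\big)(x),\qquad m_0(t):=S_t\varphi(0),\qquad m_1(t):=N(t,0).
\]

\step{1}{Integrability}
For $t\leq2T$ we have $S_t\varphi\leq Ct^{-1/2}$ and $\gamma(t)\leq Ct^{-1/2}$, so $\gamma*m_0$ is bounded. Also $S_t\varphi(x)\leq C(1+|x|^{-1})$ and $\int_0^\infty p_x=G_0(x)$. By \eqref{kernel} and domination, $v(t,x)\leq S_t^\alpha\varphi(x)\leq C(1+|x|^{-1})$.

Fix $x\neq0$ for a moment. On $[T/2,2T]$ we have $p_x*\gamma\geq c$. For $|y|\leq1$ we have $\int_0^{T/2}p_y\geq c/|y|$. Hence $P^\alpha(t;x,y)\geq c/|y|$ for $T\leq t\leq2T$ and $|y|\leq1$. Equation \eqref{LL} at time $2T$ now gives
\begin{equation}\label{J}
\int_0^T\dd s\int_{B_1}\dd y\;\frac{\psi(v(s,y))}{|y|}<\infty.
\end{equation}
As $v$ is bounded outside $B_1$, it follows that $\int_0^T\langle h,\psi(v(s))\rangle\,\dd s<\infty$. By \eqref{occ}, $m_1$ is integrable on $(0,T)$, and so is $q:=\gamma*(m_0-m_1)$. In view of \eqref{kernel}, equation \eqref{LL} reads
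\begin{equation}\label{charge}
v(t,x)+N(t,x)=S_t\varphi(x)+(p_x*q)(t),\qquad t\leq T.
\end{equation}

\step{2}{The function $q$ vanishes}
Fix $t\in(0,T]$. Let $W(r)$ be the average of $\int_0^tv(s,x)\,\dd s$ over the sphere $|x|=r$. We apply the same integration and averaging to all terms of \eqref{charge}.

Since $(\lambda-\Delta)h\geq0$, the average of $h(x-y)$ over $|x|=r\leq1$ is at most $Ch(y)$. By \eqref{occ} and step 1$^\circ$, the contributions of $N$ and $S\varphi$ therefore stay bounded as $r\downarrow0$. Moreover, $4\pi|x|\,p_x$ is a probability density on $(0,\infty)$ which concentrates at $0$ as $x\to0$. Consequently,
\[
0\leq\lim_{r\downarrow0}4\pi r\,W(r)=\int_0^tq(s)\,\dd s.
\]
Suppose the limit is positive. By Jensen's inequality, the integral in \eqref{J} is then at least $c\int_0^{r_0}\psi(c/r)\,r\,\dd r$ for some $r_0>0$. This is infinite, because \eqref{test} fails. So the limit is zero for every $t$, and $q=0$ almost everywhere.

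\step{3}{Contradiction}
Now \eqref{charge} yields $v(s)\leq S_s\varphi\leq Cs^{-1/2}$. By \eqref{kfacts}, $\psi(v(s))\leq Cs^{-1/2}S_s\varphi$, and therefore $m_1(t)\leq C\sqrt t\,m_0(t)$. Since $m_0$ and $\gamma$ are strictly positive, $q(t)>0$ for all small $t>0$. This contradicts step 2$^\circ$.
\end{proof}

\section{The process $X^\alpha$}\label{S.constr}

We obtain the process by reading the iteration \eqref{Picard} as a sum over generations. Let $\mathcal M$ be the set of measures $\mu$ on $\Rd$ with $\langle\mu,h\rangle<\infty$. It is a Borel subset of the space of Radon measures.

\begin{theorem}[\textbf{Existence of $X^\alpha$}]\label{T.ex}
Impose Hypothesis \ref{H.test}, and let $\alpha\in\R$. There is a time-homogeneous Markov process $X=X^\alpha$ in $\mathcal M$, unique in law, such that \eqref{logLap} holds with $v=V\varphi$ for all $\mu\in\mathcal M$ and $\varphi\in\Phi$. Its mean is $\E_\mu\langle X_t,\varphi\rangle=\langle\mu,S^\alpha_t\varphi\rangle$. It is not deterministic unless $\psi=0$.
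\end{theorem}

\begin{proof}
Fix $\mu\in\mathcal M$.

\step{1}{Generations}
Fix $j$, and let $Z^0_t:=\mu\tilde S_t$. Given $Z^0,\dots,Z^i$, take a Poisson process of points $(s,y,u)$ with intensity $\dd s\,Z^i_s(\dd y)\,\Pi_j(\dd u)$, and put
\[
Z^{i+1}_t:=\sum_{(s,y,u):\ s<t}u\,\delta_y\tilde S_{t-s}.
\]
Each point $(s,y,u)$ of the first generation starts, at time $s$, an independent copy of this scheme from $u\delta_y$. By the exponential formula for Poisson processes and induction,
\[
-\log\E\exp\big(-\langle Z^0_t+\dots+Z^i_t,\varphi\rangle\big)=\langle\mu,v_{j,i}(t)\rangle.
\]
Also $\E Z^i_t=\mu\tilde S_t\,(\ell_jt)^i/i!$. Thus $\sum_iZ^i_t$ is a random measure with log-Laplace functional $\langle\mu,v_j(t)\rangle$ and mean $\mu S^\alpha_t\in\mathcal M$.

\step{2}{Passage to the limit}
The mean does not depend on $j$, so these random measures are tight. By Proposition \ref{P.well}, they converge in law as $j\uparrow\infty$. The limit $X_t$ satisfies \eqref{logLap} for $\varphi\in\Cc$. By Fatou's lemma, $\E X_t\leq\mu S^\alpha_t$, hence $X_t\in\mathcal M$ almost surely. Any $\varphi\in\Phi$ can be approximated in $\mathcal L^1(\mu S^\alpha_t)$ by functions in $\Cc$. With \eqref{Lip}, this extends \eqref{logLap} to $\Phi$.

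\step{3}{Conclusion}
Formula \eqref{logLap} determines the law of $X_t$ and shows that it depends measurably on $\mu$. The semigroup property of $V$ gives the Chapman--Kolmogorov equations, and hence the process.

As $\theta\downarrow0$, we have $\psi(\theta Ch)/\theta\downarrow0$. By \eqref{LL} and Lemma \ref{L.h}(b), $V_t(\theta\varphi)/\theta\to S^\alpha_t\varphi$, which identifies the mean. Finally, let $\psi\neq0$ and $0\neq\varphi\in\Cc$. By \eqref{LL}, $V\varphi$ cannot vanish almost everywhere on $(0,t)\times\Rd$. Hence $V_t\varphi<S^\alpha_t\varphi$, and $X_t$ differs from its mean if $\mu\neq0$ and $t>0$.
\end{proof}

The state space of \cite{FM} is contained in $\mathcal M$. By uniqueness, the two processes agree for the mechanisms treated there.

\section{Rigidity of general point sources}\label{S.rigid}

We now give up the operators $\Da$ and ask whether mass can be created at the origin in any way at all. The answer is Theorem \ref{T.rigid}. Its proof combines a maximum principle for ratios (Lemma \ref{L.ratio}), a lower bound for singular solutions (Lemma \ref{L.pole}), and a barrier (Lemma \ref{L.barrier}).

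\subsection{Definition and statement}

\begin{definition}[\textbf{Point source}]\label{D.source}
Let $d\geq2$. Consider random measures $X^x_t$ on $\Rd$, for $t\geq0$ and $x\neq0$, with $X^x_0=\delta_x$. For $\varphi\in\Cc$ put
\[
V_t\varphi(x):=-\log\E\,\e^{-\langle X^x_t,\varphi\rangle}\quad(t\geq0),\qquad V_t\varphi:=0\quad(t<0).
\]
This family is a \emph{point source} with branching mechanism $\psi$ if it has the following two properties.
\begin{itemize}
\item[(A)] Each $V\varphi$ is continuous on $[0,\infty)\times\Rd$, is bounded on $[0,T]\times\{|x|\geq1\}$ for every $T$, and solves \eqref{pde} classically on $(0,\infty)\times\Rd$.
\item[(B)] For $0<|x|<r$ there is a random measure $Y$ on $[0,\infty)\times\partial B_r$ such that
\begin{equation}\label{exit}
\e^{-V_t\varphi(x)}=\E\exp\Big(-\int V_{t-s}\varphi(y)\,Y(\dd s,\dd y)\Big)
\end{equation}
for all $t\geq0$ and all $\varphi\in\Cc$ which vanish on $\bar B_r$.
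\end{itemize}
It is \emph{trivial} if $V\varphi=V^\infty\varphi$ for all $\varphi\in\Cc$. Here $V^\infty\varphi$ is the bounded solution of \eqref{pde} on all of $\R^d$ with initial function $\varphi$, that is, the log-Laplace function of ordinary super-Brownian motion $X^\infty$.\hfill$\Diamond$
\end{definition}

Property (B) is the Markov property at Dynkin's exit measure $Y$, which records when and where mass first reaches $\partial B_r$. It says that all mass outside the ball descends from mass that has crossed the sphere. We will see in Section \ref{S.limit} that $X^\alpha$ is a point source, and that so is every limit of tight regularizations.

\begin{theorem}[\textbf{Rigidity}]\label{T.rigid}
Suppose that $d=3$ and \eqref{test} fails, or that $d\geq4$ and $\psi(z)=\eta z^{1+\beta}$ with $\eta>0$, $0<\beta\leq1$. Then every point source is trivial.
\end{theorem}

For the remainder of this section, we impose the assumptions of the theorem and fix a point source. We also fix $0\neq\varphi\in\Cc$, and $R\in(0,1]$ such that $\varphi=0$ on $\bar B_R$. Write
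\[
g(x):=|x|^{2-d},\qquad v_\theta:=V(\theta\varphi),\quad0<\theta\leq1.
\]
By the strong maximum principle, $v_\theta>0$ on $(0,\infty)\times\Rd$. Since $\langle X^x_t,\varphi\rangle$ is almost surely finite,
\begin{equation}\label{cons}
v_\theta\to0\quad\text{pointwise as }\theta\downarrow0.
\end{equation}

\subsection{Comparison across the origin}

\begin{lemma}[\textbf{Bounded solutions}]\label{L.bdd}
Two bounded continuous functions on $[0,T]\times\Rd$ which solve \eqref{pde} for $t>0$, and which agree at $t=0$, are equal.
\end{lemma}

\begin{proof}
Add $\varepsilon(g(x)+|x|^2+2dt)$ to one of them. The sum is a supersolution which tends to infinity as $x\to0$ and as $|x|\to\infty$, so it dominates the other. Let $\varepsilon\downarrow0$.
\end{proof}

\begin{lemma}[\textbf{Maximum principle for ratios}]\label{L.ratio}
Let $0\leq\tau<t_1$, $0<r\leq R$ and $M\geq1$. If the inequality
\[
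v_1(t-\tau,x)\leq M\,v_\theta(t,x)
\]
holds on $[\tau,t_1]\times\partial B_r$, then it holds on $[\tau,t_1]\times\dot B_r$.
\end{lemma}

\begin{proof}
On $\partial B_r$ the inequality is also true at times before $\tau$, where its left hand side vanishes. For $(t,x)\in[\tau,t_1]\times\dot B_r$, formula \eqref{exit} and Jensen's inequality give
\[
\e^{-v_1(t-\tau,x)}\geq\E\exp\Big(-M\!\int v_\theta(t-s,y)\,Y(\dd s,\dd y)\Big)\geq\e^{-Mv_\theta(t,x)}.\qedhere
\]
\end{proof}

\begin{cor}[\textbf{Harnack inequality in time}]\label{C.time}
For $\theta\in(0,1]$, $T>0$ and $L>T+1$, there is a $c>0$ such that
\[
v_\theta(t,x)\geq c\,v_1(s,x),\qquad 0\leq s\leq T,\quad T+1\leq t\leq L,\quad x\in\dot B_R.
\]
\end{cor}

\begin{proof}
The function $v_1$ is bounded on $[0,T]\times\partial B_R$, and $v_\theta$ is bounded away from zero on $[1,L]\times\partial B_R$. Apply Lemma \ref{L.ratio} with $r=R$, $\tau=t-s\geq1$ and $t_1=t$.
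\end{proof}

\subsection{Every singularity dominates a pole}

Put $w_T(x):=\int_0^Tv_1(s,x)\,\dd s$. We have no upper bound on this function near $0$, and no information on its angular behavior. The next lemma needs neither. Its first step is a point selection of the kind used in \cite{PQS}.

\begin{lemma}[\textbf{Lower bound}]\label{L.pole}
Suppose that $w_T$ is unbounded on $\dot B_R$. Then for each $\theta\in(0,1]$ there are $a>0$ and $r_0\in(0,R)$ such that
\[
v_\theta\geq ag\quad\text{on}\quad[T+3,\,2T+3]\times\dot B_{r_0}.
\]
\end{lemma}

\begin{proof}
Write $w:=w_T$. By \eqref{pde} and Jensen's inequality,
\[
\Delta w=v_1(T)+\int_0^T\psi\big(v_1(s)\big)\,\dd s\geq T\psi(w/T)\geq0\quad\text{in }\dot B_R.
\]
A theorem of Brezis and V\'eron \cite{BV} states the following. If $w\geq0$ is locally bounded in $\dot B_R$, with $\Delta w$ locally integrable and $\Delta w\geq cw^p$ there for some $p\geq d/(d-2)$, then $w$ is bounded near $0$. For $d\geq4$ we must therefore have $\beta(d-2)<2$. For $d=3$, set $\beta:=1$ and recall \eqref{kfacts}. In both cases,
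\begin{equation}\label{sub}
k(z)\leq C(1+z^\beta),\qquad\beta(d-2)<2.
\end{equation}

\step{1}{Selection of small balls}
If $w=o(g)$ at $0$, the maximum principle applied to $w-\varepsilon g$ shows that $w$ is bounded. Hence there are $\kappa>0$ and $x_n\to0$ with $w(x_n)\geq\kappa g(x_n)$. Put $\delta_n(y):=|x_n|/2-|y-x_n|$. Let $y_n$ maximize $\delta_n^{d-2}w$ on the ball $\{\delta_n\geq0\}$, and let $M_n:=w(y_n)$. Then $\delta_n(y_n)^{d-2}M_n\geq2^{2-d}\kappa$. Define $\rho_n$ by
\[
\rho_n^{d-2}M_n=4^{2-d}\kappa,\qquad\text{so that}\quad\rho_n\leq\delta_n(y_n)/2.
\]
Let $K_n$ be the closed ball around $y_n$ of radius $\rho_n$. For large $n$, the concentric closed ball $K_n'$ of radius $2\rho_n$ lies in $\dot B_{R/2}$. By the choice of $y_n$, we have $w\leq2^{d-2}M_n$ on $K_n$. Since $w$ is subharmonic, its average over $K_n$ is at least $M_n$.

\step{2}{A bound on $K_n$}
Let $t\in[T+2,2T+3]$. By Corollary \ref{C.time}, $v_\theta(t-\rho_n^2)\geq cw$ on $\dot B_R$, where we may take $c\leq1$. Run the heat flow in $K'_n$ with zero boundary values, starting from $cw\mathsf1_{K_n}$. Multiply its value at time $s$ by $\exp(-s\,k(2^{d-2}M_n))$. This gives a subsolution of \eqref{pde}, which lies below $v_\theta(t-\rho_n^2+s)$.

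At time $s=\rho_n^2$, the Dirichlet heat kernel of $K_n'$ is at least $c\rho_n^{-d}$ on $K_n\times K_n$, by scaling. Moreover, $\rho_n^2\,k(2^{d-2}M_n)$ is bounded, by \eqref{sub}. So there is a $c_1>0$, independent of $n$, such that
\begin{equation}\label{onK}
v_\theta\geq c_1\rho_n^{2-d}\quad\text{on}\quad[T+2,2T+3]\times K_n.
\end{equation}

\step{3}{Spreading the bound}
Fix $\sigma\in(0,1)$ with $\sigma<2-\beta(d-2)$. With $\rho:=|x-y_n|$, let
\[
f(s,x):=c_1s\,\rho^{2-d}-A\rho^{2-d+\sigma},\qquad0\leq s\leq1.
\]
For $0<\rho\leq2$, we get from \eqref{sub} that
\[
\partial_sf+\psi(f)\leq C\rho^{\sigma-d},\qquad\text{whereas}\qquad\Delta f=A\sigma(d-2-\sigma)\rho^{\sigma-d}.
\]
Here $C$ depends neither on $A>0$ nor on $n$. Choose $A$ so large that $f$ is a subsolution for $\rho\leq2$, and that $f\leq0$ for $\rho\geq R/2$.

Let $t\in[T+3,2T+3]$. We compare $f$ with the supersolution $v_\theta(t-1+s,x)+\varepsilon g(x)$ on $[0,1]\times(\dot B_R\setminus K_n)$. The supersolution is the larger one at $s=0$, on $\partial B_R$, near the origin, and, by \eqref{onK}, on $\partial K_n$. Hence it is larger throughout. Put $s=1$, let $\varepsilon\downarrow0$, and then let $n\uparrow\infty$. We obtain
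\[
v_\theta(t,x)\geq(c_1-A|x|^\sigma)\,g(x),\qquad x\in\dot B_R.\qedhere
\]
\end{proof}

\subsection{A barrier}

The divergence of the integral in \eqref{test} enters only here.

\begin{lemma}[\textbf{Unbounded barrier}]\label{L.barrier}
For each $a>0$ there is a positive $\mathcal C^2$ function $H$ on $\dot B_1$ with $H\to\infty$ and $H/g\to0$ as $x\to0$, such that for all small $x\neq0$,
\begin{equation}\label{barrier}
-\Delta H+k(ag)\,H<\tfrac14\Psi(ag).
\end{equation}
\end{lemma}

\begin{proof}
For $d=3$, take
\[
H(x):=|x|^{1/2}+\frac15\int_{B_1}\frac{\Psi(a/|y|)}{4\pi|x-y|}\,\dd y.
\]
By \eqref{testPsi}, the integral is infinite at $x=0$. So $H\to\infty$, by Fatou's lemma. By \eqref{kfacts}, $\Psi(a/|y|)\leq C|y|^{-2}$ on $B_1$. Hence $H=O(\log(1/|x|))$ and $k(ag)H=o(|x|^{-3/2})$. Since $-\Delta H=\frac15\Psi(ag)-\frac34|x|^{-3/2}$, inequality \eqref{barrier} follows.

For $d\geq4$, take $H(x):=|x|^{-\beta}$. The left hand side of \eqref{barrier} is $O(|x|^{-2-\beta}+|x|^{-\beta(d-1)})$. The right hand side equals $c|x|^{-(1+\beta)(d-2)}$, which is of larger order.
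\end{proof}

\subsection{Proof of Theorem \ref{T.rigid}}

\step{1}{Reduction}
Suppose that every $w_T$ is bounded on $\dot B_R$. By Corollary \ref{C.time} with $\theta=1$, we have $c\,v_1(s)\leq w_{T+2}$ on $\dot B_R$ for $s\leq T$. So $v_1$ is bounded on $[0,T]\times\Rd$, and Lemma \ref{L.bdd} gives $V\varphi=V^\infty\varphi$.

It remains to derive a contradiction from the assumption that some $w_T$ is unbounded on $\dot B_R$. Fix such a $T$, and put
\[
\tau:=T+3,\qquad I:=[\tau,\tau+T],\qquad u(t,x):=v_1(t-\tau,x).
\]
Then $u$ is unbounded on $I\times\dot B_R$, and vanishes on $\{\tau\}\times\dot B_R$. By Lemma \ref{L.ratio}, the function
\[
M_\theta(r):=1\vee\max_{I\times\partial B_r}\frac{u}{v_\theta},\qquad0<r\leq R,
\]
is non-decreasing in $r$.

\step{2}{Choice of $\theta$}
Let $C_0$ be the maximum of $u$ on $I\times\partial B_R$. By convexity of $\psi$, the function $2v_\theta+C_0$ is a supersolution of \eqref{pde}. If $M_\theta(0+)<2$, it dominates $u$ near the origin, and then on all of $I\times\dot B_R$, by comparison. If this happened for every $\theta$, then \eqref{cons} would give $u\leq C_0$, which is false. So we can fix $\theta$ such that
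\[
M_*:=M_\theta(0+)\in[2,\infty).
\]
Write $v:=v_\theta$. Take $a$ from Lemma \ref{L.pole}, and $H$ from Lemma \ref{L.barrier}. Choose $r_1\in(0,R)$ so small that, for $t\in I$ and $0<|x|\leq r_1$, we have \eqref{barrier} and
\begin{equation}\label{order}
4H\leq ag\leq v.
\end{equation}
Let $C_1$ be the maximum of $H+u$ on $I\times\partial B_{r_1}$.

\step{3}{Main estimate}
We claim that for every $M>M_*$,
\begin{equation}\label{main}
D:=Mv-u\ \geq\ H-C_1\quad\text{on}\quad I\times\dot B_{r_1}.
\end{equation}
The inequality holds on $I\times\partial B_{r_1}$ by the choice of $C_1$, and at $t=\tau$ by \eqref{order}. It also holds near the origin, uniformly in $t$. Indeed, $D\geq\frac12(M-M_*)\,ag$ there, and $H=o(g)$.

If \eqref{main} fails, then $D-H+C_1$ has a negative minimum at some point with $\tau<t\leq\tau+T$ and $0<|x|<r_1$. At this point,
\begin{equation}\label{atmin}
(\partial_t-\Delta)D\leq-\Delta H\qquad\text{and}\qquad D<H.
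\end{equation}
By \eqref{order} and $M>2$, we have $u=Mv-D\geq\frac32v$ there. Recall that $k'(z)=\Psi(z)/z^2$, with $\Psi$ non-decreasing. Therefore
\begin{gather*}
u\big(k(u)-k(v)\big)\geq u\,\Psi(v)\Big(\frac1v-\frac1u\Big)\geq\frac12\Psi(v),\\
k(v)\leq k(ag)+\frac{\Psi(v)}{ag}.
\end{gather*}
Using \eqref{pde}, these two estimates, \eqref{order} and \eqref{barrier}, we find
\begin{align*}
(\partial_t-\Delta)D&=\psi(u)-M\psi(v)=u\big(k(u)-k(v)\big)-D\,k(v)\\
&\geq\tfrac12\Psi(v)-H\,k(ag)-\tfrac14\Psi(v)\\
&\geq\tfrac14\Psi(ag)-H\,k(ag)\ >\ -\Delta H.
\end{align*}
This contradicts \eqref{atmin}, and \eqref{main} is proved.

\step{4}{Conclusion}
The constant $C_1$ does not depend on $M$, so \eqref{main} remains true for $M=M_*$. Since $H\to\infty$ at the origin, $u<M_*v$ on the compact set $I\times\partial B_r$ if $r$ is small. Hence $M_\theta(r)<M_*=M_\theta(0+)$. This is impossible for a non-decreasing function.\qed

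\section{Limits of regularized processes}\label{S.limit}

We first show that the class of point sources contains every limit that can be reached by renormalization (Lemma \ref{L.compact}). We then identify the limits (Theorem \ref{T.limit}) and deduce the results stated in the introduction.

\subsection{Compactness}

A \emph{regularization} is a sequence $X^n$ of superprocesses in $\R^d$, with motion generated by $\Delta$ and with branching mechanisms
\[
\psi^n(x,z)=-U_n(x)z+b_n(x)z^2+\int_0^\infty(\e^{-zu}-1+zu)\,\Pi^n(x,\dd u),
\]
such that $\psi^n(x,\cdot)=\psi$ for $|x|\geq\varepsilon_n$. The functions $U_n$, $b_n\geq0$ and $\int(u\wedge u^2)\,\Pi^n(\cdot,\dd u)$ are Borel and bounded for each $n$, with no uniformity in $n$.

Let $V^n$ be the log-Laplace semigroup of $X^n$. For bounded $\varphi\geq0$, the function $V^n\varphi$ is the mild solution of $\partial_tv=\Delta v-\psi^n(x,v)$, $v(0)=\varphi$, which is bounded on bounded time intervals. The maps $V^n_t$ are monotone. They are also subadditive, because $X^n_t$ is infinitely divisible. By the Markov property of exit measures \cite{Dy93,Dy02}, formula \eqref{exit} holds for $V^n$, where $Y=Y^n$ is the exit measure of $X^n$ from $[0,\infty)\times B_r$, started from $\delta_x$.

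We call the regularization \emph{tight} if the following holds for each $\varphi\in\Cc$, $T>0$ and compact $K\subset\Rd$: the laws of $\langle X^n_t,\varphi\rangle$ with $X^n_0=\delta_x$, for $n\geq1$, $t\leq T$ and $x\in K$, form a tight family. Equivalently,
\begin{equation}\label{tight}
\lim_{\theta\downarrow0}\ \sup_n\ \sup_{[0,T]\times K}V^n(\theta\varphi)=0.
\end{equation}

\begin{lemma}[\textbf{Limits are point sources}]\label{L.compact}
Let $d\geq2$, and consider a tight regularization. Every subsequence has a further subsequence along which $V^n\varphi\to V\varphi$ locally uniformly on $[0,\infty)\times\Rd$, for all $\varphi\in\Cc$, where $V$ belongs to a point source.
\end{lemma}

\begin{proof}
By Jensen's inequality, $V^n\varphi\leq\theta^{-1}V^n(\theta\varphi)$ for $\theta\leq1$. So \eqref{tight} implies that the $V^n\varphi$ are locally bounded on $[0,\infty)\times\Rd$, uniformly in $n$.

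\step{1}{Property {\rm(A)}}
The $V^n\varphi$ solve \eqref{pde} for $|x|>\varepsilon_n$. By local parabolic estimates, they are relatively compact for locally uniform convergence, and their limits solve \eqref{pde} classically. The maximum principle outside $B_1$ bounds them on $[0,T]\times\{|x|\geq1\}$, uniformly in $n$.

We have $|V^n\varphi-V^n\varphi'|\leq V^n|\varphi-\varphi'|$. By \eqref{tight}, a diagonal argument over countably many test functions thus gives one subsequence which works for all $\varphi\in\Cc$. Along it, the restrictions of $X^n_t$ to $\Rd$, started from $\delta_x$, are tight and have convergent Laplace functionals. Their limits $X^x_t$ satisfy (A).

\step{2}{Property {\rm(B)}}
Fix $0<|x|<r$ and $T>0$, and take $0\neq\varphi\in\Cc$ vanishing on $\bar B_r$. By the strong maximum principle, $V(\theta\varphi)>0$ for $t>0$. Hence $V^n(\theta\varphi)\geq c_\theta>0$ on $[1,T+1]\times\partial B_r$, for large $n$ in the subsequence. From \eqref{exit},
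\[
\E\exp\big(-c_\theta\,Y^n([0,T]\times\partial B_r)\big)\geq\exp\big(-V^n_{T+1}(\theta\varphi)(x)\big).
\]
By \eqref{tight}, the right hand side is uniformly close to $1$ if $\theta$ is small. So the $Y^n$ are tight. Let $Y$ be a limit point in law. For every test function admitted in (B), the integrands in \eqref{exit} are continuous, vanish for $s\geq t$, and converge uniformly. Therefore \eqref{exit} passes to the limit.
\end{proof}

\subsection{Identification of the limit}

\begin{theorem}[\textbf{Approximation and triviality}]\label{T.limit}
Let $X^n$ be a regularization, started from a finite measure $\mu$ with compact support in $\Rd$. The following limits hold in the sense of finite-dimensional distributions, for the restrictions to $\Rd$.
\begin{itemize}
\item[\rm(a)] Suppose that $\psi^n(x,z)=\psi(z)-U_n(x)z$, and that Hypotheses \ref{H.test} and \ref{H.U} hold. Then the regularization is tight, and $X^n\to X^\alpha$.
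\item[\rm(b)] Suppose that $d$ and $\psi$ are as in Theorem \ref{T.rigid}, and that the regularization is tight. Then $X^n\to X^\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $t_1<\dots<t_m$ and $f_1,\dots,f_m\in\Cc$. Define $\varphi^n_m:=f_m$ and $\varphi^n_i:=f_i+V^n_{t_{i+1}-t_i}\varphi^n_{i+1}$. By the Markov property,
\[
-\log\E_\mu\exp\Big(-\sum_i\langle X^n_{t_i},f_i\rangle\Big)=\langle\mu,V^n_{t_1}\varphi^n_1\rangle.
\]
By subadditivity,
\begin{equation}\label{nested}
V^n_t\varphi^n_i\leq\sum_{l\geq i}V^n_{t+t_l-t_i}f_l.
\end{equation}
We use backward induction on $i$. Assume that $\varphi^n:=\varphi^n_i$ converges locally uniformly on $\Rd$ to a continuous function $\varphi$. We must show that $v^n:=V^n\varphi^n$ converges, locally uniformly on $[0,\infty)\times\Rd$, to the log-Laplace function of the asserted limit with initial function $\varphi$.

\step{1}{Case {\rm(a)}}
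For $f\in\Cc$, Lemma \ref{L.unif} gives $V^n_tf\leq S^n_tf\leq Ch$ for $t\leq T$ and large $n$. This bound on the means implies tightness. By \eqref{nested}, it also gives $v^n\leq Ch$ on $[0,T]$. As before, the $v^n$ are relatively compact. Let $v$ be a limit point. For $f\in\Cc$,
\[
\langle f,v^n(t)\rangle+\int_0^t\dd s\;\big\langle S^n_{t-s}f,\psi(v^n(s))\big\rangle=\langle S^n_tf,\varphi^n\rangle.
\]
Here $S^n_rf\to S^\alpha_rf$ and $\varphi^n\to\varphi$ in $\mathcal L^2$. The product $S^n_{t-s}f\cdot\psi(v^n(s))$ is at most $Ch\,\psi(h)$, which is integrable by \eqref{hpsi}. So we may pass to the limit. By the symmetry of $P^\alpha$, the function $v$ satisfies \eqref{LL} for each $t$ and almost all $x$. All terms are continuous in $x$ by Lemma \ref{L.h}, so $v$ is a solution. Proposition \ref{P.well} identifies it.

\step{2}{Case {\rm(b)}}
By Lemma \ref{L.compact} and Theorem \ref{T.rigid}, $V^nf\to V^\infty f$ locally uniformly, for each $f\in\Cc$. By \eqref{nested}, the $v^n$ are therefore relatively compact, and each limit point is a bounded solution of \eqref{pde} off the origin, with initial function $\varphi$. By Lemma \ref{L.bdd}, it equals $V^\infty\varphi$.
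\end{proof}

\begin{remark}[\textbf{The extra mass survives only in the mean}]
Let $d=3$ and $\psi^n(x,z)=\eta z^2-U_n(x)z$, with $\eta>0$ and $U_n$ as in Hypothesis \ref{H.U}. By Lemma \ref{L.unif}, this regularization is tight. Its mean semigroups converge to $S^\alpha$. The processes, however, converge to ordinary super-Brownian motion, whose mean semigroup is $S$.\hfill$\Diamond$
\end{remark}

\subsection{Proof of Theorem \ref{T.main} and Corollary \ref{C.stable}}

Theorem \ref{T.ex} shows that (i) implies (ii). Clearly (ii) implies (iii), and (iii) implies (i) by Proposition \ref{P.none}. By Theorem \ref{T.rigid}, (iv) implies (i).

Finally, assume (i), and take the potentials of Lemma \ref{L.U}. By Theorem \ref{T.limit}(a) and Lemma \ref{L.compact}, the process $X^\alpha$, started from the measures $\delta_x$, is a point source. It is non-trivial because its mean is given by $S^\alpha\neq S$. So (iv) holds, and Theorem \ref{T.main} is proved.

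For $\psi(z)=\eta z^{1+\beta}$, condition \eqref{test} means $\beta<1$. Thus Corollary \ref{C.stable} follows from Theorem \ref{T.main} if $d=2,3$, and from Theorem \ref{T.rigid} if $d\geq4$.\qed

\end{document}
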